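# Quasi-Static SIMO Fading Channels: The Maximal Code Size up to o(1) Nats

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a vanishing number of nats, the largest code size for a quasi-static single-input multiple-output (SIMO) fading channel at blocklength $n$ and error probability $\epsilon$. With channel-state information (CSI), its logarithm is $nC_\epsilon+\frac12\log n+\kappa_{\rm rt}+o(1)$, where $C_\epsilon$ is the outage capacity. Without CSI, it is $nC_\epsilon+\kappa_{\rm no}+o(1)$. Both constants are explicit, and the expansions hold under mild smoothness conditions for both average and maximal error probability. The main step is a converse that improves on sphere packing by Euler's constant. It shows that no code beats a random spherical code by a nonvanishing number of nats.

## I. Introduction

Let $M^*(n,\epsilon)$ be the largest number of messages that can be sent with error probability $\epsilon$ in $n$ uses of a fading channel with $r$ receive antennas. The fading is constant over the codeword, and every codeword obeys a power constraint. We treat two settings:

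1. both terminals know the fading realization (CSIRT);
2. neither terminal knows it (no CSI).

Yang, Durisi, Koch, and Polyanskiy [1] proved that in both settings

$$\log M^*(n,\epsilon)=nC_\epsilon+O(\log n).\tag{1}$$

Their bounds place the coefficient of $\log n$ between $-r$ and $1$. They later extended (1) to several transmit antennas [2]. For a receiver with CSI, MolavianJazi and Laneman [3] gave a finite-blocklength approximation, and Font-Segura, Martinez, and Guillén i Fàbregas [4] expanded the random-coding union bound around the outage probability. To our knowledge, the remainder in (1) has not been determined. Since the dispersion is zero, it is the leading finite-blocklength effect.

More is known without fading. The logarithmic term for the AWGN channel is $\frac12\log n$ [5], [6]. For regular discrete memoryless channels, Moulin [7] confined the constant term to an interval of a few nats. A gap of constant size between random coding and sphere packing is already present in Shannon's analysis of spherical codes [8].

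*Contributions:* We close this gap for the quasi-static SIMO channel and prove

$$\log M^*_{\rm rt}(n,\epsilon)=nC_\epsilon+\tfrac12\log n+\kappa_{\rm rt}+o(1),\tag{2}$$

$$\log M^*_{\rm no}(n,\epsilon)=nC_\epsilon+\kappa_{\rm no}+o(1),\tag{3}$$

with the constants given in (5)–(7). Expansion (2) needs less smoothness than [1] assumes. For (3), we also require the fading vector to have a continuous positive density near the outage boundary, as Rayleigh and Rician fading do. Without that condition, we still raise the lower bound on the coefficient of $\log n$ from $-r$ to $0$.

The achievability proof uses Shannon's ensemble [8]. The converse rests on a new covering bound, Lemma 2. In the CSIRT case, it says that exponentially many congruent spherical caps of total measure $\nu$ cover at most a fraction $1-e^{-\nu}+o(1)$ of the sphere. Hoehner and Kur [9] proved such a bound for $\nu=1$ and antipodal families of $e^{o(\sqrt n)}$ caps, and asked whether these restrictions can be removed. The recent sharp comparisons with the regular simplex [10], [11] concern Gaussian maxima, or at most one more cap than the dimension. We do not use them.

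Our proof perturbs the channel output slightly and applies Gaussian interpolation in the manner of Plackett and Slepian [12], [13]. The perturbation was suggested by results of Liggett [14] and of Ruzmaikina and Aizenman [15], which identify point processes that are stable under independent displacements as mixed Poisson processes.

*Notation:* Logarithms are natural, and $\gamma=0.5772\ldots$ is Euler's constant. The standard normal density and tail are $\phi$ and $Q$. We write $\langle v,u\rangle=u^{\mathsf H}v$, $\bar u$ for the complex conjugate of $u$, and $x_+=\max\{x,0\}$. The symbols $O_P$ and $o_P$ denote orders in probability.

## II. Channel Model and Fundamental Limits

An input $x\in\mathbb C^n$ produces the output

$$Y=xH^{\mathsf T}+W\in\mathbb C^{n\times r}.\tag{4}$$

The noise $W$ has i.i.d. $\mathcal{CN}(0,1)$ entries and is independent of the fading vector $H\in\mathbb C^r$. Put $G=\|H\|^2$ and $\Omega=H/\|H\|$, with $\Omega$ an arbitrary unit vector if $H=0$. The message $J$ is uniform on $\{1,\dots,M\}$ and independent of $(H,W)$.

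**Definition 1.** A no-CSI code consists of codewords $x_1,\dots,x_M$ with $\|x_j\|^2\le n\rho$ and a decoder $\hat J=\hat J(Y)$.

**Definition 2.** A CSIRT code consists of codewords $x_j(H)$ with $\|x_j(h)\|^2\le n\rho$ for all $j$ and $h$, and a decoder $\hat J=\hat J(Y,H)$.

The average and maximal error probabilities are $\mathbb P[\hat J\ne J]$ and $\max_j\mathbb P[\hat J\ne j\mid J=j]$. For $\epsilon\in(0,1)$, let $M^*_{\rm no}(n,\epsilon)$ and $M^*_{\rm rt}(n,\epsilon)$ be the largest code sizes with error probability at most $\epsilon$. Our results are the same for both criteria.

We assume A1 throughout, and A2 only where stated.

- **A1.** There is $g_0>0$ with $\mathbb P[G\le g_0]=\epsilon$. Near $g_0$, the gain $G$ has a continuous density $f_G$, which is positive and differentiable at $g_0$.
- **A2.** Near the sphere $\{\|h\|^2=g_0\}$, the vector $H$ has a continuous positive density $f_H$.

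The hypotheses of [1] imply A1. Define

$$s=\rho g_0,\qquad C_\epsilon=\log(1+s),\qquad \varphi=(1+s)f_G(g_0)/\rho .$$

Thus $\varphi$ is the slope of the outage probability at rate $C_\epsilon$. Under A2, put

$$D=\mathbb E\left[\log\frac{f_H(H)}{\frac1{2\pi}\int_0^{2\pi}f_H(e^{i\theta}H)\,d\theta}\;\middle|\;G=g_0\right]\ge0 .$$

This relative entropy measures how far the common phase of $H$ is from uniform. When A2 is not assumed, we set $D=0$.

## III. Main Results

The constants in (2) and (3) are

$$\kappa_0=\frac{s-1}{2(1+s)}-\frac{s+2}{2(1+s)}\,\frac{g_0f_G'(g_0)}{f_G(g_0)},\tag{5}$$

$$\kappa_{\rm rt}=\kappa_0-C_\epsilon-\gamma+\tfrac12\log(4\pi s),\tag{6}$$

$$\kappa_{\rm no}=\kappa_0-C_\epsilon-\gamma+\tfrac12-(r-1)\log(1+1/s)+D.\tag{7}$$

We handle both settings together, using an $n\times d$ observation $\mathsf Y$.

- **CSIRT.** Here $d=1$, and $\mathsf Y$ is $y=Y\bar\Omega$, accompanied by $H$. This pair is a sufficient statistic. Put $L_n=nC_\epsilon+\frac12\log n$ and $\kappa=\kappa_{\rm rt}$.
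- **No CSI.** Here $d=r$ and $\mathsf Y=Y$. Put $L_n=nC_\epsilon$ and $\kappa=\kappa_{\rm no}$.

For a unit vector $u\in\mathbb C^n$, let $a=\mathsf Y^{\mathsf T}\bar u\in\mathbb C^d$ and define the score

$$m(u,\mathsf Y)=\begin{cases}(\operatorname{Re}a)\,|\operatorname{Re}a|,&\text{CSIRT},\\ \|a\|^2+\beta(a),&\text{no CSI}.\end{cases}\tag{8}$$

Under A2, $\beta(a)=\log f_H(\sqrt{g_0}\,a/\|a\|)$ for $a\neq0$ and $\beta(0)=0$. Otherwise, and in the CSIRT case, $\beta=0$.

Let $\Pi_{\mathsf Y}(t)$ be the probability that a uniformly distributed unit vector has score at least $t$. The normalized score is

$$\tau(u,\mathsf Y)=-\log\Pi_{\mathsf Y}\big(m(u,\mathsf Y)\big)-L_n.\tag{9}$$

For $\mathsf Y$ of full rank, the score of a uniform vector has no atoms. Hence, for a Haar-distributed $n\times n$ unitary matrix $U$,

$$\mathbb P[\tau(u,U\mathsf Y)>t]=e^{-L_n-t},\qquad t\ge-L_n.\tag{10}$$

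The same law holds for fixed $\mathsf Y$ and uniform $u$.

Let $\lambda_1\ge\dots\ge\lambda_d$ be the eigenvalues of $\mathsf Y^{\mathsf T}\bar{\mathsf Y}$. The *critical set* $\mathcal Y$ consists of the observations with

$$|\lambda_1-n(1+s)|\le n^{0.55},\qquad|\lambda_j-n|\le n^{0.55}\quad(j\ge2).$$

In the CSIRT case we also require $|\sqrt{\rho G}-\sqrt s|\le n^{-0.45}$.

### A. Converse Bound

The first lemma says that rare Gaussian half-spaces cannot avoid one another much better than independent events do.

**Lemma 1.** *Let $X_1,\dots,X_M$ be jointly Gaussian with zero means, unit variances, and arbitrary correlations. Let $c_j\ge c\ge2$ and $\mu=\sum_jQ(c_j)$. Then*

$$\mathbb P[X_j\le c_j\text{ for all }j]\ge e^{-\mu}-\mu^2/c-\mu e^{-c/4}.\tag{11}$$

*In particular, this probability is at least $e^{-\mu}-\psi(c)$, where $\psi$ is a universal function with $\psi(c)\to0$ as $c\to\infty$.*

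*Proof:* See Appendix B.

The second lemma transfers this property to an arbitrary codebook.

**Lemma 2.** *Let $u_1,\dots,u_M$ be unit vectors, $\nu=Me^{-L_n}$, and $\mathsf Y\in\mathcal Y$. For Haar-distributed $U$,*

$$\mathbb P\Big[\max_j\tau(u_j,U\mathsf Y)>v\Big]\le1-\exp(-\nu e^{-v})+o(1).\tag{12}$$

*The error term is uniform in $\mathsf Y$, in the vectors, and in bounded $\nu$ and $v$.*

*Proof:* See Appendix C.

**Theorem 3.** *Fix $k\in\mathbb R$, and assume A2 in the no-CSI case. Uniformly over all codes with $M\ge e^{L_n+k}$,*

$$\mathbb P[\hat J\ne J]\ge\epsilon+\frac\varphi n(k-\kappa)+o(1/n).\tag{13}$$

*Proof:* See Appendix D.

Sphere packing corresponds to replacing the right side of (12) by $\min\{1,\nu e^{-v}\}$. Our proof would then give (13) with $\kappa+\gamma$ in place of $\kappa$.

### B. Achievability Bound

**Theorem 4.** *Fix $k\in\mathbb R$. In each setting there are codes with $M\ge e^{L_n+k}$, whose codewords do not depend on $H$, such that*

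$$\max_j\mathbb P[\hat J\ne j\mid J=j]\le\epsilon+\frac\varphi n(k-\kappa)+o(1/n).\tag{14}$$

*Proof:* See Appendix E.

### C. Asymptotic Analysis

**Theorem 5.** *The following statements hold for both average and maximal error probability.*

1. *Under A1, expansion (2) holds. It also holds when only the receiver has CSI.*
2. *Under A1 and A2, expansion (3) holds.*
3. *Under A1 alone, $\log M^*_{\rm no}(n,\epsilon)\ge nC_\epsilon+\kappa_{\rm no}+o(1)$, with $D=0$ in (7).*

*Proof:* If $k<\kappa$, the right side of (14) is eventually below $\epsilon$. If $k>\kappa$, the right side of (13) is eventually above $\epsilon$. Let $k\to\kappa$. ∎

Since $M^*_{\rm no}\le M^*_{\rm rt}$, parts 1 and 3 sharpen (1) under the original hypotheses of [1]. Under A2, the total value of CSI is

$$\log\frac{M^*_{\rm rt}}{M^*_{\rm no}}=\frac12\log\frac{4\pi ns}{e}+(r-1)\log\Big(1+\frac1s\Big)-D+o(1).\tag{15}$$

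The coefficient of $\log n$ in (15) does not grow with the number of antennas. We do not obtain a rate for the $o(1)$ terms, and we do not treat several transmit antennas.

### D. Numerical Results

For i.i.d. unit-variance Rayleigh fading, $g_0f_G'(g_0)/f_G(g_0)=r-1-g_0$ and $D=0$.

The example in [1] has two independent Rician branches with $K$-factor 20 dB, $\epsilon=10^{-3}$, and $s=1$. There $g_0f_G'(g_0)/f_G(g_0)\approx25.8$ and $D\approx3.3$, so $\kappa_{\rm rt}\approx-19.4$ and $\kappa_{\rm no}\approx-17.5$. If the $o(1)$ terms are dropped, 90% of $C_\epsilon$ is reached at $n\approx240$ with CSI and at $n\approx250$ without it. These figures are approximations, not bounds. They lie in the respective intervals $[120,320]$ and $[120,480]$ computed in [1].

## Appendix A: Auxiliary Estimates

In the appendices, $n$ is large, $C=C_\epsilon$, and $\ell=\log^3n$. Error terms are uniform in the code and in the observation. A function of $\mathsf Y$ is *invariant* if it is unchanged by $\mathsf Y\mapsto U\mathsf Y$ for every unitary $U$.

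We write a codeword as $x=\|x\|u$, with $u$ an arbitrary unit vector if $x=0$. We call it *strong* if $\|x\|\ge\sqrt{n\rho}-n^{-1/4}$. Put

$$A=\sqrt{\rho G},\qquad A_x=\|x\|\sqrt{G/n}\le A.$$

### A. The Score of a Random Codeword

Write the singular value decomposition as $\mathsf Y=\sum_j\sqrt{\lambda_j}\,v_j\mathbf e_j^{\mathsf T}$, with $\mathbf e_1=1$ if $d=1$. Then $a=\sum_jz_j\mathbf e_j$, where $z_j=\sqrt{\lambda_j}\langle v_j,u\rangle$. Define

$$\bar\beta(\mathbf e)=\log\frac1{2\pi}\int_0^{2\pi}e^{\beta(e^{i\theta}\mathbf e)}d\theta,$$

$$b(\mathsf Y)=\begin{cases}\frac12\log(4\pi s)-C,&\text{CSIRT},\\-C-(r-1)\log(1+1/s)-\bar\beta(\mathbf e_1),&\text{no CSI}.\end{cases}$$

**Lemma 6.** *For $\mathsf Y\in\mathcal Y$ and $|t-ns|\le n^{0.7}$,*

$$-\log\Pi_{\mathsf Y}(t)-L_n=-n\log(1-t/\lambda_1)-nC+b(\mathsf Y)+o(1).\tag{16}$$

*For uniform $u$ conditioned on $m\ge t$, we have $\operatorname{Im}z_1=O_P(1)$ with CSIRT, and $z_\perp=(z_2,\dots,z_r)=O_P(1)$ with no CSI.*

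*Proof:* For uniform $u$, the vector $z$ has density

$$\frac{\Gamma(n)}{\pi^d\,\Gamma(n-d)\prod_j\lambda_j}\Big(1-\sum_j|z_j|^2/\lambda_j\Big)_+^{n-d-1}.$$

With no CSI, use the coordinates $p=\|z\|^2-t$, $\theta=\arg z_1$, and $z_\perp$. The Jacobian is $1/2$, and the density becomes

$$\frac{(1+o(1))(1+s)^r}{2\pi^r}\Big(1-\frac t{\lambda_1}\Big)^n\left[1-\frac{p+\sum_{j\ge2}(\lambda_1/\lambda_j-1)|z_j|^2}{\lambda_1-t}\right]_+^{n-r-1}$$

on $\|z_\perp\|^2\le t+p$. The last factor tends to $e^{-p-s\|z_\perp\|^2}$. On $p\ge-\|\beta\|_\infty$, it is at most a constant times $e^{-(p+s\|z_\perp\|^2)/2}$.

The event $m\ge t$ is $p\ge-\beta(a)$. At fixed coordinates, $\beta(a)-\beta(e^{i\theta}\mathbf e_1)\to0$, because $\beta$ is uniformly continuous on the unit sphere. By dominated convergence, the integral of the last factor over this event is $(1+o(1))\,2\pi(\pi/s)^{r-1}e^{\bar\beta(\mathbf e_1)}$. This gives (16).

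With CSIRT, use $p=(\operatorname{Re}z_1)^2-t\ge0$ and $\operatorname{Im}z_1$. The Jacobian is $1/(2\sqrt{t+p})$, and the corresponding last factor tends to $e^{-p-(\operatorname{Im}z_1)^2}$. Hence

$$\Pi_{\mathsf Y}(t)=(1+o(1))\frac{1+s}{\sqrt{4\pi ns}}\Big(1-\frac t{\lambda_1}\Big)^n.$$

In both cases, the dominating function also gives the conditional bounds. ∎

Let $m_{\mathsf Y}$ be the value of $t$ at which the main term of (16) vanishes. It is invariant, $m_{\mathsf Y}=ns+O(n^{0.55})$, and $\lambda_1-m_{\mathsf Y}=n+O(n^{0.55})$. Linearizing (16) and using the monotonicity of $\Pi_{\mathsf Y}$, we obtain for $\mathsf Y\in\mathcal Y$

$$\tau=m-m_{\mathsf Y}+o(1)\quad\text{if }|\tau|\le2\ell\text{ or }|m-m_{\mathsf Y}|\le3\ell.\tag{17}$$

Let $p(\mathsf Y|x)$ be the density of the observation. The reference measure is Lebesgue measure, multiplied by the law of $H$ in the CSIRT case.

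**Lemma 7.** *Assume A2 in the no-CSI case. There is a positive invariant function $q=q_n$ such that*

$$p(\mathsf Y|x)=(1+o(1))\,q(\mathsf Y)\,e^{\tau(u,\mathsf Y)}$$

*whenever $\mathsf Y\in\mathcal Y$, $x$ is strong, and $|\tau(u,\mathsf Y)|\le2\ell$.*

*Proof:* By (17), it suffices to prove the claim with $e^m$ in place of $e^\tau$. With CSIRT,

$$p(\mathsf Y|x)=\pi^{-n}\exp\big(-\|y\|^2+m-(\sqrt m-\sqrt nA_x)^2\big).$$

Replacing $\sqrt m$ by $\sqrt{m_{\mathsf Y}}$ and $A_x$ by $A$ changes the quantity being squared by $O(n^{-1/4})$. That quantity is $O(n^{0.05})$. So the square equals the invariant $(\sqrt{m_{\mathsf Y}}-\sqrt nA)^2$ up to $o(1)$.

With no CSI,

$$p(\mathsf Y|x)=\pi^{-nr}e^{-\|\mathsf Y\|_F^2+\|a\|^2}\,\mathbb E\big[e^{-\|a-\|x\|H\|^2}\big].$$

The Gaussian kernel in $H$ has width $O(n^{-1/2})$ and center $a/\|x\|$, whose squared norm is $g_0+o(1)$. Values of $H$ at a fixed distance from the center contribute an exponentially small amount. By A2, the expectation is therefore $(1+o(1))(\pi/(n\rho))^re^{\beta(a)}$. ∎

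### B. The Score of the Transmitted Codeword

Complete $\bar\Omega$ measurably to a unitary matrix $R$ with first column $\bar\Omega$. Then $WR=[w,W_\perp]$ and $YR=[y,W_\perp]$, where $y=\sqrt nA_xu+w$. Define

$$N+iN'=\langle w,u\rangle,\quad\chi=\|w\|^2-N^2,\quad a_\perp=W_\perp^{\mathsf T}\bar u,\quad\zeta=W_\perp^{\mathsf T}\bar w,\quad S=W_\perp^{\mathsf T}\bar W_\perp.$$

These *noise variables* are independent of $(J,H)$, and their joint law does not depend on the code. In particular, $N\sim\mathcal N(0,\frac12)$ and $\chi\sim{\rm Gamma}(n-\frac12,1)$ are independent.

Let $\mathcal T$ be the event

$$|N|,\ |N'|,\ \|a_\perp\|\le\log n,\qquad|\chi-n|,\ \|\zeta\|,\ \|S-nI\|\le\sqrt n\log n.$$

By Gaussian and Bernstein tail bounds, $\mathbb P[\mathcal T^c]$ decays faster than any power of $n$.

Put $\alpha=\operatorname{Re}\langle y,u\rangle=\sqrt nA_x+N$, so that $\|y\|^2=\alpha^2+\chi$. Define

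$$T(A_x)=n\log\Big(1+\frac{(\sqrt nA_x+N)_+^2}{\chi}\Big),\qquad\tilde\tau(A_x)=T(A_x)-nC+B.\tag{18}$$

With CSIRT, $B=\frac12\log(4\pi s)-C$. With no CSI,

$$\begin{aligned}B={}&-C-(r-1)\log(1+1/s)+\beta(\Omega)-\bar\beta(\Omega)\\&+N'^2+\|a_\perp\|^2-\frac{\|\sqrt{ns}\,a_\perp+\zeta\|^2}{n(1+s)}.\end{aligned}\tag{19}$$

The function $\tilde\tau$ is nondecreasing. On $\mathcal T$, we have $B=O(\log^2n)$, and $\tilde\tau(A_x)>-\ell$ forces $A_x\ge\sqrt s/2$.

**Lemma 8.** *There is a deterministic sequence $\eta_n\to0$ such that the following statements hold on $\mathcal T$, with $\tau=\tau(u,\mathsf Y)$ and $\tilde\tau=\tilde\tau(A_x)$.*

1. *If $x$ is strong and $|\tilde\tau|\le\sqrt n$, then $\mathsf Y\in\mathcal Y$.*
2. *If $\mathsf Y\in\mathcal Y$, then $|\tau-\tilde\tau|\le\eta_n$.*
3. *If $\tilde\tau>\sqrt n$, then $\tau>\ell$.*
4. *If $x$ is not strong and $\tilde\tau>-\ell$, then $\tilde\tau(A)>\ell$.*

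*Proof:* With no CSI, $\mathsf Y^{\mathsf T}\bar{\mathsf Y}$ is unitarily equivalent to

$$\begin{pmatrix}\|y\|^2&f^{\mathsf H}\\f&S\end{pmatrix},\qquad f=\sqrt nA_xa_\perp+\zeta.\tag{20}$$

With CSIRT, only the upper left entry is present. On $\mathcal T$, the matrix (20) is within $O((1+A_x)\sqrt n\log n)$ of ${\rm diag}(n(1+A_x^2),n,\dots,n)$. For $A_x\ge\sqrt s/2$, the Schur complement formula gives

$$\lambda_1=\|y\|^2+f^{\mathsf H}(\lambda_1I-S)^{-1}f=\|y\|^2+O(\log^2n),\tag{21}$$

uniformly in $A_x$.

*Part 1.* By (18), $A_x=\sqrt s+O(n^{-1/2}\log n)$. Since $x$ is strong, the same holds for $A$. Apply Weyl's inequality to (20).

*Part 2.* Weyl's inequality gives $A_x=\sqrt s+O(n^{-0.45})$, so (16) applies at $t=m$. With CSIRT, $m=\alpha^2$ and $\lambda_1=\|y\|^2$, and the claim follows at once.

With no CSI, $a/\|a\|=\Omega+o(1)$, and $\mathbf e_1=\Omega+o(1)$ up to a phase. Put $\Delta=\|\sqrt{ns}\,a_\perp+\zeta\|^2/(ns)$. By (8) and (21),

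$$\lambda_1=\|y\|^2+\Delta+o(1),\qquad m=\alpha^2+N'^2+\|a_\perp\|^2+\beta(\Omega)+o(1).$$

Expanding $n\log\lambda_1$ and $n\log(\lambda_1-m)$ gives

$$-n\log(1-m/\lambda_1)=T(A_x)-\frac{s\Delta}{1+s}+N'^2+\|a_\perp\|^2+\beta(\Omega)+o(1).$$

Substitute this into (16) and compare with (19).

*Part 3.* The transmitted codeword has score at least $\alpha^2-\|\beta\|_\infty$. A uniform unit vector has score at most $\lambda_1Z+\|\beta\|_\infty$, where $Z\sim{\rm Beta}(d,n-d)$. Integrating the Beta density gives $\mathbb P[Z\ge1-\delta]\le n^{d-1}\delta^{n-d}$. By (21), we can apply this with

$$\delta=1-\frac{\alpha^2-2\|\beta\|_\infty}{\lambda_1}\le e^{-T(A_x)/n}\Big(1+O\Big(\frac{\log^2n}n\Big)\Big).$$

Hence $\tau\ge(1-d/n)T(A_x)-L_n-O(\log^2n)\ge\sqrt n-O(\log^2n)$.

*Part 4.* Here $A\ge A_x(1+n^{-3/4}/\sqrt\rho)$ and $A_x\ge\sqrt s/2$. Differentiating (18) shows that $\xi\,T'(\xi)\ge cn$ for $\xi\ge\sqrt s/2$, with a constant $c>0$. Thus $\tilde\tau(A)-\tilde\tau(A_x)$ is at least a positive constant times $n^{1/4}$. ∎

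**Lemma 9.** *Uniformly in $|t|\le\ell$,*

$$\mathbb P[\tilde\tau(A)\le t]=\epsilon+\frac\varphi n(t-\kappa-\gamma)+o(1/n).\tag{22}$$

*Proof:* Let $F_A$ and $f_A$ be the distribution function and local density of $A$. Then

$$\varphi=\frac{1+s}{2\sqrt s}f_A(\sqrt s),\qquad\frac{\sqrt s\,f_A'(\sqrt s)}{f_A(\sqrt s)}=1+\frac{2g_0f_G'(g_0)}{f_G(g_0)}.$$

Solving (18) for $A$ shows that, on $\mathcal T$, the event $\tilde\tau(A)\le t$ is

$$A\le A^*+\frac{1+s}{2n\sqrt s}(t-B)+O(n^{-3/2}\log^4n),\qquad A^*=\sqrt{s\chi/n}-\frac N{\sqrt n}.$$

Write $B=B_1+\beta(\Omega)-\bar\beta(\Omega)$, where $B_1$ depends only on the noise variables. Condition on those variables.

If $\beta\ne0$, then A2 gives $(A,\Omega)$ a continuous joint density near $A=\sqrt s$. The term $\beta(\Omega)-\bar\beta(\Omega)$ therefore changes the conditional probability by $-\varphi D/n+o(1/n)$. If $\beta=0$, this term is absent. In the CSIRT case, read $D$ as $0$ in this proof. The conditional probability is thus

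$$F_A\Big(A^*+\frac{1+s}{2n\sqrt s}(t-B_1)\Big)-\frac{\varphi D}n+o(1/n),$$

uniformly on $\mathcal T$.

By A1, $F_A$ has a second-order Taylor expansion at $\sqrt s$. Since $\mathbb E\sqrt\chi=\Gamma(n)/\Gamma(n-\frac12)$,

$$\mathbb E[A^*-\sqrt s]=-\frac{3\sqrt s}{8n}+O(n^{-2}),\qquad\mathbb E[(A^*-\sqrt s)^2]=\frac{s+2}{4n}+O(n^{-2}).$$

By Cauchy–Schwarz, restricting the expectations to $\mathcal T$ changes them by $o(1/n)$. Averaging gives

$$\epsilon+\frac\varphi n\left(t-\mathbb E B_1-D-\frac{3s-(s+2)\sqrt s\,f_A'(\sqrt s)/f_A(\sqrt s)}{4(1+s)}\right)+o(1/n).$$

The last fraction equals $\kappa_0$. The three terms on the second line of (19) have means $\frac12$, $r-1$, and $-(r-1)$. Hence $\kappa_0+\mathbb EB_1+D=\kappa+\gamma$ in both settings. ∎

## Appendix B: Proof of Lemma 1

Let $R$ be the correlation matrix. Let $P(\theta)$ be the probability in (11) when $R$ is replaced by $(1-\theta)R+\theta I$, and put $\delta=1/c\le\frac12$.

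Plackett's identity [12] states that, at a nonsingular correlation matrix, the derivative of this probability with respect to the $(i,j)$ correlation is

$$\phi_2(c_i,c_j)\,\mathbb P[X_l\le c_l\text{ for }l\ne i,j\mid X_i=c_i,X_j=c_j].$$

Here $\phi_2$ is the density of $(X_i,X_j)$. At a negative correlation $-\varrho$,

$$\phi_2(c_i,c_j)=\frac{1}{2\pi\sqrt{1-\varrho^2}}\exp\Big(-\frac{c_i^2+c_j^2+2\varrho c_ic_j}{2(1-\varrho^2)}\Big)\le\phi(c_i)\phi(c_j)e^{-\varrho c_ic_j}.$$

The inequality holds because $\sqrt z\,e^{-z(c_i^2+c_j^2)/2}$ decreases for $z\ge1$.

Only negative entries of $R$ can make $P'(\theta)$ positive. For $0<\theta\le\delta$, the bounds $xe^{-x}\le1/e$ and $\phi(c_j)/c_j\le\frac54Q(c_j)$ give

$$P'(\theta)\le\sum_{i<j:\,R_{ij}<0}|R_{ij}|\,\phi(c_i)\phi(c_j)e^{-|R_{ij}|c_ic_j/2}\le\sum_{i<j}2Q(c_i)Q(c_j)\le\mu^2.$$

Since $P$ is continuous at $0$, we get $P(0)\ge P(\delta)-\mu^2/c$.

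Realize the vector at $\theta=\delta$ as $\sqrt{1-\delta}\,X_j+\sqrt\delta\,Z_j$, with independent standard normal $Z_j$. Let $q_j$ be the conditional probability, given $X$, that coordinate $j$ exceeds $c_j$. Then $\mathbb Eq_j=Q(c_j)$. By $|e^{-q}-(1-q)|\le q^2$ and Jensen's inequality,

$$P(\delta)=\mathbb E\prod_j(1-q_j)\ge e^{-\mu}-\sum_j\mathbb Eq_j^2.$$

Now $\mathbb Eq_j^2$ is the probability that two standard normal variables with correlation $1-\delta$ both exceed $c_j$. Consider their sum, and recall that $e^{x^2/2}Q(x)$ is decreasing. This gives

$$\mathbb Eq_j^2\le Q\big(c_j\sqrt{2/(2-\delta)}\big)\le Q(c_j)e^{-c/4},$$

which proves (11).

For the last assertion, use (11) if $\mu\le c^{1/4}$. Otherwise use $e^{-\mu}\le e^{-c^{1/4}}$. ∎

## Appendix C: Proof of Lemma 2

Fix $\sigma\ge4$ and $\eta>0$. Write $U\mathsf Y=\sum_l\sqrt{\lambda_l}\,v_l\mathbf e_l^{\mathsf T}$, where $(v_1,\dots,v_d)$ is a uniformly distributed orthonormal frame. Let $\mathsf P$ be the projection onto the orthogonal complement of the frame.

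Take an independent $\xi\sim\mathcal{CN}(0,I_n)$, and put

$$v_1'=\frac{v_1+(\theta/n)\mathsf P\xi}{\sqrt{1+\theta^2\|\mathsf P\xi\|^2/n^2}},\qquad\theta=\frac\sigma{\sqrt{2s}}.$$

The frame $(v_1',v_2,\dots,v_d)$ is orthonormal and has a unitarily invariant law. Replacing $v_1$ by $v_1'$ therefore gives an observation $\mathsf Y'$ with the same law as $U\mathsf Y$. Write $\tau_j=\tau(u_j,U\mathsf Y)$ and $\tau_j'=\tau(u_j,\mathsf Y')$.

For a given $j$, let $z_l=\sqrt{\lambda_l}\langle v_l,u_j\rangle$. Put $\omega=1$ with CSIRT, and $\omega=z_1/|z_1|$ with no CSI. Define

$$X_j=\sqrt2\,\operatorname{Re}\big(\bar\omega\langle\xi,\mathsf Pu_j\rangle\big)/\|\mathsf Pu_j\|.$$

Given $U$, the $X_j$ are jointly Gaussian with zero means and unit variances.

We claim that, conditionally on $I_j=\{v-\sigma^2\le\tau_j\le v\}$,

$$\tau_j'=\tau_j+\sigma X_j-\sigma^2/2+o_P(1).\tag{23}$$

By symmetry, the conditional law of the error term does not depend on $u_j$.

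By (10), $I_j$ has probability $1-e^{-\sigma^2}$ given $\tau_j\ge v-\sigma^2$. So the conditional bounds of Lemma 6 remain valid given $I_j$. Together with (17), they give

$$\operatorname{Re}(\bar\omega z_1)=\sqrt{ns}\,(1+o_P(1)),\qquad\|\mathsf Pu_j\|^2=1-\sum_l\frac{|z_l|^2}{\lambda_l}=\frac{1+o_P(1)}{1+s}.$$

Also, $\|\mathsf P\xi\|^2/n\to1$ in probability. The perturbed coordinate $z_1'$ therefore satisfies

$$\operatorname{Re}(\bar\omega z_1')=\Big(\operatorname{Re}(\bar\omega z_1)+\frac{\theta X_j+o_P(1)}{\sqrt{2n}}\Big)\Big(1-\frac{\theta^2+o_P(1)}{2n}\Big).$$

Its square increases by $\sqrt{2s}\,\theta X_j-s\theta^2+o_P(1)=\sigma X_j-\sigma^2/2+o_P(1)$. With no CSI, we also have that $\operatorname{Im}(\bar\omega z_1')=o_P(1)$, that $z_\perp$ is unchanged, and that $\beta(a)$ changes by $o_P(1)$. Now (17) proves (23).

Define the events

$$E_j=I_j\cap\{\tau_j+\sigma X_j-\sigma^2/2>v\},\qquad F_j=\{\tau_j'>v-\eta\}.$$

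By (10), $\mathbb P[F_j]=e^{-L_n-v+\eta}$ and $\mathbb P[E_j]=e^{-L_n-v}\vartheta(\sigma)$, where

$$\vartheta(\sigma)=\int_0^{\sigma^2}e^xQ(x/\sigma+\sigma/2)\,dx.$$

The integrand, taken on all of $\mathbb R$, is the density of an $\mathcal N(\sigma^2/2,\sigma^2)$ variable minus an independent unit exponential. Hence $\vartheta(\sigma)\le1$, and $\vartheta(\sigma)\to1$ as $\sigma\to\infty$.

By (23), $\mathbb P[E_j\setminus F_j]=o(e^{-L_n})$. Since $\mathbb P[F_j\setminus E_j]=\mathbb P[F_j]-\mathbb P[E_j]+\mathbb P[E_j\setminus F_j]$,

$$\sum_j\mathbb P[F_j\setminus E_j]=\nu e^{-v}\big(e^\eta-\vartheta(\sigma)\big)+o(1).$$

Given $U$, each $E_j$ is either empty or of the form $\{X_j>c_j\}$ with $c_j\ge\sigma/2$. The sum $\mu$ of their conditional probabilities has mean at most $\nu e^{-v}$. Lemma 1 and Jensen's inequality give

$$\mathbb P\Big[\bigcup_jE_j\Big]\le1-\exp(-\nu e^{-v})+\psi(\sigma/2).$$

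The left side of (12) is at most $\mathbb P[\bigcup_jF_j]$, which is at most the sum of the last two displays. Let $n\to\infty$, and then $\eta\to0$ and $\sigma\to\infty$. ∎

## Appendix D: Proof of Theorem 3

By keeping the messages with the smallest error probabilities, we may assume that $M=\lceil e^{L_n+k}\rceil$. We may also assume that the decoder is a function of $\mathsf Y$. Fix a large constant $t$. Write $\tau_j=\tau(u_j,\mathsf Y)$ and $\tilde\tau_J=\tilde\tau(A_{x_J})$. With CSIRT, the set of strong codewords may depend on $H$.

### A. Very Small Scores

On $\mathcal T$, the event $\tilde\tau_J\le-\ell$ implies $T(A_{x_J})\le nC-\ell/2$. For every codeword,

$$\|y-\sqrt nA_xu\|^2\ge\|y\|^2-\alpha_+^2=\|y\|^2e^{-T(A_x)/n}.$$

Given $(H,W_\perp)$, the decoding regions for $y$ are disjoint. Therefore

$$\mathbb P[\hat J=J,\ \tilde\tau_J\le-\ell,\ \mathcal T]\le\frac1M\int\pi^{-n}e^{-\|y\|^2e^{-C+\ell/(2n)}}dy=\frac{e^{nC-\ell/2}}M=o(1/n).\tag{24}$$

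### B. Reduction to the Critical Set

Define

$$\begin{aligned}\mathcal E_1&=\{x_J\text{ strong},\ \mathsf Y\in\mathcal Y,\ \hat J=J,\ -2\ell<\tau_J\le t\},\\\mathcal E_2&=\{x_J\text{ strong},\ \mathsf Y\in\mathcal Y,\ \hat J\ne J,\ t<\tau_J\le\ell\}.\end{aligned}$$

We claim that, on $\mathcal T$,

$$\mathbb 1\{\hat J=J,\ \tilde\tau_J>-\ell\}+\mathbb 1_{\mathcal E_2}\le\mathbb 1\{\tilde\tau(A)>t-\eta_n\}+\mathbb 1_{\mathcal E_1}.$$

The two events on the left are disjoint. On $\mathcal E_2$, part 2 of Lemma 8 gives $\tilde\tau(A)\ge\tilde\tau_J>t-\eta_n$. Suppose instead that the first event occurs and $\tilde\tau(A)\le t-\eta_n$. Then $x_J$ is strong by part 4, and parts 1 and 2 show that $\mathcal E_1$ occurs. This proves the claim.

Combining the claim with (22) and (24) gives

$$\mathbb P[\hat J=J]\le1-\epsilon-\frac\varphi n(t-\kappa-\gamma)+\mathbb P[\mathcal E_1]-\mathbb P[\mathcal E_2]+o(1/n).\tag{25}$$

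### C. The Mass of the Critical Set

Send a fixed codeword of energy $n\rho$, and compute $\mathbb P[\mathsf Y\in\mathcal Y,\ 0<\tau\le1]$ in two ways. By Lemmas 8 and 9, it is $\varphi/n+o(1/n)$. Alternatively, apply Lemma 7 and average over $\mathsf Y\mapsto U\mathsf Y$. This map preserves $\mathcal Y$, $q$, and the reference measure. By (10), the average of $e^\tau\mathbb 1\{0<\tau\le1\}$ is $e^{-L_n}$. Hence

$$e^{-L_n}\int_{\mathcal Y}q=\frac\varphi n+o(1/n).\tag{26}$$

### D. Application of the Covering Bound

Let $\tau^*$ be the largest $\tau_j$ among the strong codewords, with $\tau^*=-\infty$ if there are none. Let $Z$ be the number of strong codewords with $t<\tau_j\le\ell$.

Apply Lemma 7 at a point $\mathsf Y\in\mathcal Y$. Only the decoded message can contribute to $\mathcal E_1$. Each of the $Z$ codewords that is not decoded contributes at least $(1-o(1))q(\mathsf Y)e^t/M$ to $\mathcal E_2$. If one of them is decoded, then $\tau^*>t$ and there is no contribution to $\mathcal E_1$. In all cases,

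$$\mathbb P[\mathcal E_1]-\mathbb P[\mathcal E_2]\le\frac1M\int_{\mathcal Y}q\,\Big[(1+o(1))e^{\min\{\tau^*,t\}}-(1-o(1))e^tZ\Big].\tag{27}$$

Average the bracket over $\mathsf Y\mapsto U\mathsf Y$. This leaves the codebook unchanged, because it does not act on $H$. Let $\nu\le e^k+o(1)$ be $e^{-L_n}$ times the number of strong codewords.

By (10), the average of $e^tZ$ is $\nu+o(1)$. Moreover,

$$\mathbb E\,e^{\min\{\tau^*,t\}}=\int_{-\infty}^te^v\,\mathbb P[\tau^*>v]\,dv,$$

and the range $v<-V$ contributes at most $e^{-V}$, for any $V$. By Lemma 2, the averaged bracket is therefore at most $\Psi(\nu)+o(1)$, where

$$\Psi(\nu)=\int_{-\infty}^te^v\big(1-e^{-\nu e^{-v}}\big)dv-\nu.$$

Let $E_1(z)=\int_z^\infty e^{-x}x^{-1}dx$. Then $\Psi'(\nu)=E_1(\nu e^{-t})-1$. For large $t$, this is positive on $0<\nu\le2e^k$. Hence $\Psi(\nu)\le\Psi(e^k)+o(1)$.

Put $z=e^{k-t}$. Integration by parts and the bound $E_1(z)\le-\log z-\gamma+z$ give

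$$\Psi(e^k)=e^k\Big(\frac{1-e^{-z}}z-1+E_1(z)\Big)\le e^k\big(t-k-\gamma+e^{k-t}\big).\tag{28}$$

Substituting (26)–(28) into (25), we obtain

$$\mathbb P[\hat J=J]\le1-\epsilon-\frac\varphi n\big(k-\kappa-e^{k-t}\big)+o(1/n).$$

Since $t$ can be arbitrarily large, (13) follows. ∎

## Appendix E: Proof of Theorem 4

Draw $M=\lceil(1+1/n)e^{L_n+k}\rceil$ independent uniform unit vectors $u_j$, and put $x_j=\sqrt{n\rho}\,u_j$. The decoder selects the largest score (8).

Let $\mathcal G=\mathcal T\cap\{\tilde\tau(A)>-\ell\}$. For a given codebook and $J=j$, let $\hat\epsilon_j$ be the probability that $\mathcal G$ fails or that another codeword scores at least as high as $x_j$. This bounds the error probability of message $j$.

### A. The Mean

Let $J=1$ and $\Theta=\max_{j\ge2}\tau(u_j,\mathsf Y)$. By (10), $\Theta+L_n$ is the maximum of $M-1$ independent unit exponentials, and it is independent of $(u_1,H,W)$. Hence

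$$\mathbb E\Theta=\sum_{i=1}^{M-1}\frac1i-L_n=k+\gamma+o(1).$$

Both tails of $\Theta$ decay at least exponentially, uniformly in $n$.

Suppose that $\mathcal T$ holds and $|\Theta|\le\ell/2$. By parts 1–3 of Lemma 8, the event defining $\hat\epsilon_1$ then implies $\tilde\tau(A)\le\Theta+\eta_n$. Applying Lemma 9 conditionally on $\Theta$ gives

$$\mathbb E\hat\epsilon_1\le\epsilon+\frac\varphi n(k-\kappa)+o(1/n).\tag{29}$$

By unitary symmetry, $\mathbb E[\hat\epsilon_1\mid u_1]$ does not depend on $u_1$.

### B. Expurgation

Condition on $u_1$. Deleting the competitor $u_j$ lowers $\hat\epsilon_1$ by at most

$$\pi_j=\mathbb P[\mathcal G,\ m(u_j,\mathsf Y)\ge m(u_1,\mathsf Y)\mid u_1,u_j].$$

We use the Efron–Stein inequality [16, Sec. 3.1]. For a function $f$ of independent variables, it gives $\operatorname{Var}f\le\sum_j\mathbb E(f-f_j)^2$ whenever $f_j$ does not depend on the $j$th variable. Thus $\operatorname{Var}\hat\epsilon_1\le M\,\mathbb E\pi_2^2$.

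On $\mathcal G$, Lemma 8 gives $\tau(u_1,\mathsf Y)>-2\ell$. By (10), $\mathbb E\pi_2\le e^{-L_n+2\ell}$.

Put $\delta=e^{-C-1}$. The event $|\langle u_1,u_2\rangle|^2>1-\delta$ has probability $\delta^{n-1}$. Outside this event,

$$\|\mathsf Y^{\mathsf T}\bar u_2\|\le A\sqrt{n(1-\delta)}+\|W^{\mathsf T}\bar u_2\|.$$

On $\mathcal G$, we have $A\ge\sqrt s/2$ and $m(u_1,\mathsf Y)\ge(\sqrt nA-\log n)^2-\|\beta\|_\infty$. So $u_2$ can win only if $\|W^{\mathsf T}\bar u_2\|$ exceeds a positive constant times $\sqrt n$. This gives $\pi_2\le e^{-cn}$ for a constant $c>0$. It follows that

$$\operatorname{Var}\hat\epsilon_1\le M\big(e^{-cn}e^{-L_n+2\ell}+\delta^{n-1}\big),$$

which is exponentially small.

By Chebyshev's inequality, the expected fraction of indices with $\hat\epsilon_j>\mathbb E\hat\epsilon_1+n^{-2}$ is exponentially small. Choose a codebook in which this fraction is at most $1/(n+1)$, and delete those codewords. At least $e^{L_n+k}$ codewords remain, and their error probabilities do not increase. Together with (29), this proves (14). ∎
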